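# Ergodicity and fixation of multi-type Λ-Wright–Fisher processes at arbitrary selection strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hummel proved ergodicity and fixation theorems for multi-type Λ-Wright–Fisher processes with polynomial drift, assuming that selection is weak enough for a dual process to be recurrent or absorbed. We remove this assumption. For every Λ ≠ 0 and every inward-pointing Lipschitz drift, irreducible mutation implies exponential ergodicity, uniformly in the initial state. Without mutation, we give a necessary and sufficient condition for a type to fix with positive probability, including the critical case. For polynomial drifts with arbitrary mutation, we show that an ergodic stationary law is determined by the set of types it contains.

## 1. Setting and results

### 1.1 The model

Fix $K\ge2$. Let $S=\{x\in[0,1]^K:\sum x_i=1\}$, with vertices $e_i$, and let $S^\circ$ be the set of points with all coordinates positive. On $V=\{v\in\mathbb R^K:\sum v_i=0\}$ use the norm $|v|=\frac12\sum|v_i|$. Then $1-|x-y|=\sum_i x_i\wedge y_i$. Put $T_{r,i}x=(1-r)x+re_i$.

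A drift $b:S\to V$ is *admissible* if it is $L$-Lipschitz for some $L>0$ and $b_i(x)\ge0$ whenever $x_i=0$. Moving the mass $x_i$ to another coordinate shows that
$$b_i(x)\ge -Lx_i.\tag{1}$$
The *mutation matrix* is the rate matrix $Q_{ij}=b_j(e_i)$. A set $A\subset[K]$ is *closed* if $Q_{ij}=0$ for all $i\in A$, $j\notin A$.

Let $\Lambda$ be a finite measure on $[0,1]$, and let $\nu(dr)=r^{-2}\Lambda(dr)$ on $(0,1]$. The Λ-Wright–Fisher process $X$ has generator
$$\mathcal Af(x)=Df(x)[b(x)]+\int_{[0,1]}\mathcal N_rf(x)\,\Lambda(dr),\qquad f\in C^2(S),$$
where
$$\mathcal N_rf(x)=r^{-2}\sum_ix_i\big(f(T_{r,i}x)-f(x)\big),\qquad \mathcal N_0f(x)=\tfrac12\sum_ix_iD^2f(x)[e_i-x,e_i-x].$$
By Taylor's formula, $\mathcal N_rf(x)$ is jointly continuous in $(r,x)$. Proposition 5 shows that $\mathcal A$ determines a Feller semigroup $P_t$. We write $\|\mu-\mu'\|=\sup_B|\mu(B)-\mu'(B)|$, and $W_1$ for the Wasserstein distance.

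Define
$$m=\int\frac{\Lambda(dr)}{r},\qquad c=\int\frac{|\log(1-r)|}{r^2}\Lambda(dr),\qquad \gamma(k)=\int\frac{kr-1+(1-r)^k}{r^2}\Lambda(dr),$$
where the integrands take their limiting values in $[0,\infty]$ at the endpoints. The sequence $\gamma$ is convex, $\gamma(1)=0$, and $\gamma(k)/k\uparrow m\le c$. The case $m<\infty$ is called the *dust* case. If $\Lambda(\{1\})=0$, then $\sum_{k\ge2}1/\gamma(k)<\infty$ is the criterion for the Λ-coalescent to come down from infinity [S].

### 1.2 Previous results

Hummel [H] considers the drifts
$$b_i(x)=\sum_{n=1}^{\kappa}\beta_n\sum_{\alpha_1+\dots+\alpha_K=n}\Big(p(\alpha;i)-\frac{\alpha_i}{n}\Big)\binom n\alpha x^\alpha.\tag{2}$$
Here $\beta_n\ge0$, each $p(\alpha;\cdot)$ is a probability vector, and $p(\alpha;i)=0$ if $n\ge2$ and $\alpha_i=0$. Put $\mathsf P_{ij}=p(e_i;j)$ and $\theta=\sum_j\min_i\mathsf P_{ij}$. Then $Q=\beta_1(\mathsf P-I)$. He proves a Bernstein duality and deduces two theorems under the condition
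$$\sum_{n\ge2}(n-1)\beta_n<c+\theta\beta_1.\tag{R}$$

* **Ergodicity** [H, Theorem 2.8]. Assume (R), $\beta_1>0$ and $\mathsf P$ irreducible. Assume also that either $\theta>0$ (mutation has a parent-independent part), or $\kappa=1$ (no selection) and $\mathsf P$ is aperiodic. Then the law of $X_t$ converges weakly to a unique stationary law.
* **Fixation** [H, Theorem 2.6]. Assume (R) and $\beta_1=0$. From any point of $S^\circ$, the process converges almost surely to a vertex, and each vertex has positive probability.

Reducible mutation, and selection with purely parent-dependent mutation, are Open Problems 2 and 3 of [H]. The later paper [A] gives another proof of a special case of the duality. Multi-type fixation under a condition like (R) also appears in [GS]. For the pure diffusion, ergodic theorems with selection are classical [EK98].

More is known for $K=2$. Ergodicity under (R) is in [CHV26]. Cordero and Véchambre [CV] prove an exponential rate in $W_1$ when the total mutation rate exceeds the left side of (R), and in total variation when, in addition, the mean number of dual lines at time 1 is bounded over all initial values. For two types with dust and no mutation, Cordero, Hummel and Véchambre [CHV25] classify fixation and coexistence outside the critical cases. They use Siegmund duality, which relies on the order of $[0,1]$. For constant selection, see [F] and, for the critical case, [G].

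### 1.3 New results

Throughout, $\Lambda\neq0$ and $b$ is admissible.

**Theorem 1 (ergodicity).** *If $Q$ is irreducible, there is a unique stationary law $\pi$, and there are $C,\lambda>0$ such that*
$$\sup_{x\in S}W_1\big(P_t(x,\cdot),\pi\big)\le Ce^{-\lambda t}\qquad(t\ge0).$$
*The same bound holds in total variation if $m<\infty$, or $\sum_{k\ge2}1/\gamma(k)<\infty$, or $\Lambda(\{1\})>0$. If $m=\infty$ or $\Lambda(\{1\})>0$, it suffices that $Q$ have exactly one closed communicating class.*

There is no restriction on selection. In particular, the ancestral process may be transient and $\dot x=b(x)$ may have several attractors.

**Theorem 2 (fixation).** *Suppose that $b_i(x)=x_ig_i(x)$ with each $g_i$ Lipschitz, and let $X_0\in S^\circ$. For each type $i$,*
$$\mathbb P(X_t\to e_i)>0\iff g_j(e_i)<c\ \text{ for all }j\ne i.$$
*When this holds, $X_t(i)$ converges almost surely to $0$ or $1$. Hence the conclusion of Hummel's fixation theorem holds if and only if $\max_{i\ne j}g_j(e_i)<c$.*

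Every drift (2) with $\beta_1=0$ has this form, with
$$g_j(e_i)=\sum_n\beta_n\big(n\,p((n-1)e_i+e_j;j)-1\big)\le\sum_n(n-1)\beta_n.$$
So Theorem 2 replaces (R) by the exact condition.

The *type set* of a stationary law $\pi$ is $\{i:\int x_i\,d\pi>0\}$. A stationary law is *ergodic* if it is extreme among stationary laws.

**Theorem 3 (arbitrary mutation).** *Let $b$ be polynomial.*

*(a) Type sets are closed, and distinct ergodic laws have distinct type sets. So there are at most $2^K-1$ ergodic laws. This bound is attained.*

*(b) If $m=\infty$ or $\Lambda(\{1\})>0$, distinct ergodic laws have disjoint type sets. For the drifts (2), there is then exactly one ergodic law for each closed communicating class of $Q$, and there are no others.*

Theorem 3 addresses the stationary laws in Open Problem 2. Theorem 1 and the following corollary answer Open Problem 3. The duality [H, Theorem 2.3] reads $\mathbb E_xH(X_t,v)=\mathbb E_vH(x,\mathbf V_t)$, where $H(\cdot,v)$ is the polynomial with Bernstein coefficients $v$ and $\mathbf V$ is the Bernstein coefficient process.

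**Corollary 4.** *For a drift (2) with $\beta_1>0$ and $\mathsf P$ irreducible, $\mathbb E_vH(x,\mathbf V_t)\to\int H(\cdot,v)\,d\pi$ exponentially fast, uniformly in $x$. If also (R) holds and $\mathsf P$ is aperiodic, then $\min\mathbf V_t$ and $\max\mathbf V_t$ converge almost surely to a common limit $U_\infty$, and $\int H(\cdot,v)\,d\pi=\mathbb E_vU_\infty$.*

Aperiodicity can always be arranged: replacing $(\beta_1,\mathsf P)$ by $(2\beta_1,(I+\mathsf P)/2)$ preserves both $b$ and (R).

We do not prove total variation convergence outside the three cases listed in Theorem 1. For example, for Lebesgue measure $\Lambda$ we obtain the rate only in $W_1$.

**Methods.** Without dust, we compare the overlap of two copies with a two-type process that has an ancestral selection graph [KN]. This is in the spirit of the coupling in [EK98], and the use of a concave distance follows [HMS]. With dust, we obtain smoothing by shifting jump times, an idea used in [NS, K, BLMZ]. The difficulty here is that parent types depend discontinuously on the state, possibly at infinitely many jumps. We show that the endpoint is an affine function of the shifted times up to an error of small total variation, and then use Lipschitz approximation of BV functions.

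## 2. Construction and coupling

Say that $\Lambda$ has *finite activity* if $\Lambda(\{0\})=0$ and $\nu$ is finite. In that case $X$ follows $\dot x=b(x)$ between the points $(t,r)$ of a Poisson process of intensity $dt\,\nu(dr)$. The flow preserves $S$, because $x+sb(x)\in S$ for $0\le s\le1/L$ by (1). At a point $(t,r)$, the process jumps to $T_{r,i}X_{t-}$ with probability $X_{t-}(i)$. We call $r$ the *size* and $i$ the *parent type*.

Extend $\gamma$ to $[1,\infty)$ by linear interpolation. Let $u_t(k)\ge1$ solve $\dot u=2Lu-\gamma(u)$ with $u_0=k$.

**Proposition 5.** *The martingale problem for $(\mathcal A,C^2(S))$ is well posed. Its solution is Feller, and its law depends continuously on $\Lambda$ for weak convergence. For all $x,y,t$ there is a coupling $(X_t,Y_t)$ of $P_t(x,\cdot)$ and $P_t(y,\cdot)$ such that, with $Z_t=1-|X_t-Y_t|$ and $Z_0=1-|x-y|$,*
$$\mathbb EZ_t^k\ge Z_0^{\,u_t(k)}\quad\text{for all integers }k\ge1,\tag{3}$$
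$$\mathbb P(X_t=Y_t)\ge(1-e^{-\Lambda(\{1\})t})e^{-Lt}Z_0.\tag{4}$$

*Proof.* **Step 1: the coupling for finite activity.** Give the two copies the same jump times and sizes. At a jump from $(x,y)$, choose the parent types $(i,i)$ with probability $x_i\wedge y_i$. With the remaining probability, choose them proportionally to $(x-y)_+$ and $(y-x)_+$. Then $Z$ jumps to $(1-r)Z+r$ with probability $Z$, and to $(1-r)Z$ otherwise.

Between jumps, $\dot Z\ge-L(1-Z)$ almost everywhere by the Lipschitz bound, and $\dot Z\ge-LZ$ by (1). Thus $\dot Z\ge-2LZ(1-Z)$.

Put $\lambda_{k,l}=\int r^{l-2}(1-r)^{k-l}\Lambda(dr)$ and $\mu_k(t)=\mathbb EZ_t^k$. The binomial theorem gives, for almost every $t$,
$$\dot\mu_k\ge2Lk(\mu_{k+1}-\mu_k)+\sum_{l=2}^k\binom kl\lambda_{k,l}(\mu_{k-l+1}-\mu_k).$$
The right side is the generator of a chain $N_t$ on $\{1,2,\dots\}$, applied to $k\mapsto\mu_k$. This chain is dominated by a Yule process, so it has all moments. Also, $\mu_k$ has Lipschitz constant $O(k)$. We may therefore differentiate $s\mapsto\mathbb E_k[\mu_{N_{t-s}}(s)]$ term by term, and we find that it is nondecreasing. By Jensen's inequality,
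$$\mu_k(t)\ge\mathbb E_kZ_0^{N_t}\ge Z_0^{\mathbb E_kN_t}.$$
Since $\sum_l(l-1)\binom kl\lambda_{k,l}=\gamma(k)$ and $\gamma$ is convex, $\frac d{dt}\mathbb EN_t\le2L\,\mathbb EN_t-\gamma(\mathbb EN_t)$. Hence $\mathbb E_kN_t\le u_t(k)$, which proves (3).

For (4), condition on the jump times and sizes, and let $\tau$ be the time of the first jump of size 1. Jumps preserve the mean of $Z$, so $Z_{\tau-}$ has conditional mean at least $e^{-L\tau}Z_0$. The copies merge at $\tau$ with probability $Z_{\tau-}$, and then stay together.

**Step 2: limits.** If $\Lambda_n\to\Lambda$ weakly, then $\mathcal A_nf\to\mathcal Af$ uniformly for $f\in C^2(S)$. So solutions for $\mathcal A_n$ are relatively compact, and their limit points are solutions for $\mathcal A$ [EK86, Lemma 4.5.1, Remark 4.5.2]. These have no fixed discontinuities.

Take $\Lambda_n$ to be the image of $\Lambda$ under $r\mapsto r\vee\frac1n$, which has finite activity. This gives existence. For any drift for which uniqueness holds, it also gives (3) and (4), by taking a weak limit of the couplings. Here we use that $\gamma_n\to\gamma$ locally uniformly and that the diagonal is closed. Since $u_t(1)\le e^{2Lt}$, (3) implies
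$$\operatorname{Lip}(P_tf)\le e^{2Lt}\operatorname{Lip}(f),\tag{5}$$
and the Feller property follows. It remains to prove uniqueness.

**Step 3: uniqueness.** Let $\bar\xi$ be the empirical distribution of $q$ independent samples from $x$, and put $b^q(x)=\mathbb E\,b(\bar\xi)$. Coupling the samples shows that $b^q$ is admissible with the same $L$. Also $b^q\to b$ uniformly, and
$$b^q(x)=L\big(\mathbb E\varphi(\bar\xi)-x\big),\qquad\text{where }\varphi(y)=y+b(y)/L\in S.$$

We use a function-valued dual, as in [H]. For $F:[K]^n\to\mathbb R$, put $H_F(x)=\sum F(i_1,\dots,i_n)x_{i_1}\cdots x_{i_n}$. Let $C_JF$ be obtained by identifying the variables indexed by $J\subset[n]$. Let $B_kF$ be obtained by introducing $q$ new variables and averaging the $k$th variable of $F$ against $\varphi$ of their empirical distribution. By multilinearity, the generator with drift $b^q$ satisfies
$$\mathcal A^qH_F=\sum_{|J|\ge2}\lambda_{n,|J|}(H_{C_JF}-H_F)+L\sum_{k=1}^n(H_{B_kF}-H_F).$$

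Let $F_t$ be the chain with these transitions, started at $F$. Its supremum norm does not increase. Its number of variables is dominated by a branching process with bounded offspring, so it has all moments. Derivatives of $H_F$ of order $j$ are $O(n^j\|F\|_\infty)$. Hence $w(t,x)=\mathbb EH_{F_t}(x)$ is $C^{1,2}$ and solves $\partial_tw=\mathcal A^qw$. Every solution $X$ for $\mathcal A$ therefore satisfies
$$\mathbb EH_F(X_t)-\mathbb Ew(t,X_0)=\int_0^t\mathbb E\,Dw(t-s,X_s)\big[b(X_s)-b^q(X_s)\big]\,ds.$$

For a solution with drift $b^q$, the same identity holds with right side zero. This determines its marginals, and gives uniqueness for $b^q$ [EK86, Theorem 4.4.2]. So (5) applies to $w$, uniformly in $q$. For the drift $b$, the right side then tends to zero as $q\to\infty$. Thus the marginals of $X$ are determined, and uniqueness follows. ∎

**A pathwise construction when $m<\infty$.** For $u\in(0,1)$ let $\iota(x,u)=\min\{i:x_1+\dots+x_i\ge u\}$. Then
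$$\operatorname{Leb}\{u:\iota(x,u)\ne\iota(y,u)\}\le K|x-y|.\tag{6}$$
Take Poisson points $(t,\rho,u)$ of intensity $dt\,\nu(d\rho)\,du$, and call $u$ the *mark*. Let $X^n$ use the points with $\rho>1/n$, with parent type $\iota(X^n_{t-},u)$. By (6) and Gronwall's lemma, for $n'>n$,
$$\mathbb E\sup_{s\le t}|X^n_s-X^{n'}_s|\le te^{(L+Km)t}\int_{(0,1/n]}\rho\,\nu(d\rho).$$
So $X^n$ converges. By Proposition 5 the limit is $X$, and by (6) it follows the same jump rule at every Poisson point.

If also $\Lambda(\{1\})=0$, then $\xi_t=\sum_{s\le t}|\log(1-\rho)|$, summed over the points, is a finite subordinator with $\mathbb E\xi_1=c$. A jump of size $\rho$ multiplies each coordinate by at least $1-\rho$. Hence
$$X_t(j)\ge X_0(j)e^{-Lt-\xi_t},\tag{7}$$
and, in the setting of Theorem 2,
$$X_t(j)\ge X_0(j)\exp\Big(\int_0^tg_j(X_s)\,ds-\xi_t\Big).\tag{8}$$
Both inequalities hold for $X^n$ and pass to the limit.

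## 3. Supports

A compact set $\Sigma\subset S$ is *invariant* if $P_t(z,\Sigma)=1$ for all $z\in\Sigma$ and $t\ge0$. The support of a stationary law is invariant, and so is
$$\Sigma_x=\overline{\textstyle\bigcup_{t\ge0}\operatorname{supp}P_t(x,\cdot)}.$$
Indeed, in both cases the semigroup property shows that the continuous function $P_t\operatorname{dist}(\cdot,\Sigma)$ vanishes on $\Sigma$.

**Lemma 6.** *Let $\Sigma$ be invariant. If some point of $\Sigma$ has positive $i$th coordinate, then $e_i\in\Sigma$. The set $\{i:e_i\in\Sigma\}$ is closed for $Q$.*

*Proof.* Let $z$ maximise the $i$th coordinate on $\Sigma$, with $M=z_i>0$. For $f=x_i^k$, invariance gives $\mathcal Af(z)\le0$. Let $W$ equal $(1-M)/M$ with probability $M$ and $-1$ otherwise. Then
$$\mathcal N_rf(z)=M^kr^{-2}\,\mathbb E\big[(1+rW)^k-1-krW\big].$$
The bracket is nonnegative, and it is at least $\binom k2r^2W^2$ when $W\ge0$. Hence
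$$0\ge M^{-k}\mathcal Af(z)\ge-Lk+\Lambda([0,1])\binom k2\frac{(1-M)^2}{M}.$$
Letting $k\to\infty$ gives $M=1$.

If $e_i\in\Sigma$ and $e_j\notin\Sigma$, then $x_j$ vanishes on $\Sigma$. So $Q_{ij}=(\mathcal Ax_j)(e_i)=0$. ∎

For $r\in(0,1)$, define the compact set
$$\Gamma=\Big\{\sum_{n\ge0}r(1-r)^ne_{i_n}:i_0,i_1,\ldots\in[K]\Big\}.$$
It contains the vertices, meets $S^\circ$, and satisfies $\Gamma=\bigcup_iT_{r,i}\Gamma$. From any point of $S$, finite compositions of the maps $T_{r,i}$ lead arbitrarily close to any point of $\Gamma$.

**Lemma 7.** *Let $r\in(0,1)\cap\operatorname{supp}\Lambda$, and let $\Sigma=\operatorname{supp}(\mu P_t)$ for a probability measure $\mu$ and $t>0$.*

*(a) If $z\in\Sigma$ and $z_i>0$, then $T_{r,i}z\in\Sigma$. In particular, if $\Sigma$ meets $S^\circ$, then $\Gamma\subset\Sigma$.*

*(b) If $Q$ is irreducible, then $\Sigma$ meets $S^\circ$.*

*Proof.* Let $f\in C^2(S)$ be nonnegative and vanish on $\Sigma$. We claim that $\mathcal Af=0$ on $\Sigma$. On $\Sigma$ we have $\mathcal Af=\lim_{s\downarrow0}P_sf/s\ge0$. The $C^1$ function $s\mapsto\mu P_sf$ has an interior minimum at $t$, so $\mu P_t\mathcal Af=0$. The claim follows by continuity.

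(a) Suppose $T_{r,i}z\notin\Sigma$. Choose a smooth $f\ge0$ that vanishes near $\Sigma$ and is positive at $T_{r,i}z$. Then $\mathcal Af(z)\ge z_i\int f(T_{\rho,i}z)\,\nu(d\rho)>0$, a contradiction.

(b) Choose $z\in\Sigma$ with $B=\{i:z_i>0\}$ as large as possible. If $B\ne[K]$, there are $i\in B$ and $j\notin B$ with $Q_{ij}>0$. For large $n$, the point $z'=T_{r,i}^nz\in\Sigma$ has the same set $B$ and satisfies $b_j(z')>0$. By maximality, $f=x_j\prod_{l\in B}x_l$ vanishes on $\Sigma$. But $\mathcal Af(z')\ge b_j(z')\prod_{l\in B}z'_l>0$, a contradiction. ∎

## 4. A local Doeblin condition in the dust case

In the next lemma, $|\cdot|$ is the Euclidean norm.

**Lemma 8.** *For each $d\ge1$ there is $\varepsilon>0$ with the following property. Let $R$ be a jointly measurable $\mathbb R^d$-valued random field on $\Theta=(0,1)^d$ such that*
$$|R(a)|\le\varepsilon,\qquad\mathbb E|R(a)-R(a')|\le\varepsilon|a-a'|\qquad(a,a'\in\Theta).$$
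*If $\vartheta$ is uniform on $\Theta$ and independent of $R$, then the laws of $\vartheta+R(\vartheta)$ and $\vartheta$ are within $1/4$ in total variation.*

*Proof.* Constants $C$ depend only on $d$. We use Lusin approximation in BV [AFP, Theorem 5.34]: for $f\in BV(\mathbb R^d;\mathbb R^d)$ and $\eta>0$, there is an $\eta$-Lipschitz map $g$ with
$$\operatorname{Leb}\{f\ne g\}\le C|Df|(\mathbb R^d)/\eta.$$

Let $\varepsilon\le\eta<1/4$. Put $\chi(a)=1\wedge(\operatorname{dist}(a,\Theta^c)/\eta)$ and $f=\chi R$, extended by zero. Then $\mathbb E|f(a)-f(a')|\le(2\varepsilon/\eta)|a-a'|$ on $\mathbb R^d$. The total mass of a distributional partial derivative is at most the lower limit of the $L^1$ norms of the corresponding difference quotients. So Fatou's lemma gives
$$\mathbb E|Df|(\mathbb R^d)\le C\varepsilon/\eta.$$

Fix a realisation with $f\in BV$, and take $g$ as above. After projecting onto a ball, we may assume $|g|\le\eta$. The map $\Psi=\mathrm{Id}+g$ is a bijection of $\mathbb R^d$ by the contraction principle. It is $(1+\eta)$-Lipschitz and moves points by at most $\eta$. For Borel $B\subset(\eta,1-\eta)^d$ we thus have
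$$\Psi^{-1}B\subset\Theta,\qquad\operatorname{Leb}(\Psi^{-1}B)\ge(1+\eta)^{-d}\operatorname{Leb}(B).$$
Hence the law of $\Psi(\vartheta)$ is within $C\eta$ of uniform.

Moreover, $a+R(a)=\Psi(a)$ outside a subset of $\Theta$ of measure at most $2d\eta+C|Df|(\mathbb R^d)/\eta$. Averaging over $R$ bounds the required distance by $C(\eta+\varepsilon/\eta^2)$. Choose $\eta$ small, and then $\varepsilon$. ∎

**Proposition 9.** *Suppose that $m<\infty$, that $r\in(0,1)\cap\operatorname{supp}\Lambda$, and that $b(\Gamma)$ spans $V$. For every $z\in S^\circ$ there are an open neighbourhood $U$ of $z$ and $h,p>0$ such that*
$$\|P_h(x,\cdot)-P_h(y,\cdot)\|\le1-p\qquad(x,y\in U).$$

*Proof.* **Step 1: a sequence of parent types.** Put $v(y,i)=(1-r)b(y)-b(T_{r,i}y)$. These vectors span $V$ as $(y,i)$ ranges over $\Gamma\times[K]$. Indeed, suppose a linear form $\ell$ on $V$ annihilates them. Since $\Gamma=\bigcup_iT_{r,i}\Gamma$,
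$$\max_\Gamma|\ell\circ b|=(1-r)\max_\Gamma|\ell\circ b|.$$
So $\ell$ annihilates $b(\Gamma)$, and $\ell=0$.

Choose pairs $(y,i)$ that give a basis. Starting from $z$, approach each of these points $y$ in turn using the maps $T_{r,\cdot}$, and then apply the corresponding $T_{r,i}$. By continuity, this produces types $i_1,\dots,i_N$ such that, with
$$z_0=z,\qquad z_k=T_{r,i_k}z_{k-1},\qquad v_k=(1-r)b(z_{k-1})-b(z_k),$$
the vectors $v_1,\dots,v_N$ span $V$. All $z_k$ lie in $S^\circ$. So there are nonempty open intervals $J_k$ such that $\iota(x,u)=i_k$ for $u\in J_k$ and $x$ in a fixed neighbourhood of $z_{k-1}$. Put $w_k=(1-r)^{N-k}$.

From now on $h$ is small. Constants in $O(\cdot)$ depend only on $K,b,r,z$ and the chosen sequence of types.

**Step 2: a good event.** Let $U=\{x:|x-z|<h^2\}$. We work with the truncated process $X^n$, for $n>2/r$, started at $x\in U$, and we drop the superscript. Call a Poisson point in the time interval $[0,h]$ *special* if its size lies in $(r-h^2,r+h^2)$, and *background* otherwise. Let $G$ be the event that:

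* there are exactly $N$ special points, and the $k$th has time $\tau_k\in((k-1)h/N,kh/N)$ and mark in $J_k$;
* the background sizes sum to at most $h^2$.

The two conditions are independent. The first has positive probability, not depending on $n$. For the second, choose $\delta>0$ with $\int_{(0,\delta]}\rho\,\nu(d\rho)\le h/2$. By Markov's inequality, it has probability at least $\frac12e^{-h\nu((\delta,1])}$. Thus $\mathbb P(G)\ge2p$ for some $p=p(h)>0$ independent of $n$. The event $G$ does not depend on $x$.

Condition on $G$, on the number of background points, on all sizes, and on the special marks. The $\tau_k$ remain independent and uniform on their intervals. The background times and marks remain independent and uniform, and are independent of $\tau=(\tau_k)$. We regard $X_h=F(\tau)$ as a random function of $\tau$. In Steps 3 and 4, $\tau$ is fixed and expectations are over the background times and marks.

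**Step 3: $F$ is close to an affine map.** Put $\tau_0=0$ and $\tau_{N+1}=h$. For small $h$, induction on $k$ shows that the $k$th special parent has type $i_k$ and that $X_t=z_k+O(h)$ on $[\tau_k,\tau_{k+1})$.

Let $\Pi(t)$ be the product of $1-\rho$ over the points in $(t,h]$. Variation of constants gives
$$X_h=\Pi(s)X_s+\sum_{s<t\le h}\Pi(t)\,\rho\,e_{\iota(X_{t-},u)}+\int_s^h\Pi(t)b(X_t)\,dt,\tag{9}$$
where the sum is over the points $(t,\rho,u)$. On $[\tau_k,\tau_{k+1})$ we have $\Pi=w_k+O(h^2)$. Taking $s=0$, we get
$$F(\tau)=z_N+\sum_{k=0}^Nw_kb(z_k)(\tau_{k+1}-\tau_k)+O(h^2).$$
Summation by parts turns this into
$$F=\Phi+R,\qquad\Phi(\tau)=z_N+hb(z_N)+\sum_{k=1}^N\tau_kw_kv_k,\qquad|R|=O(h^2).\tag{10}$$

**Step 4: increments of $R$.** Let $X'$ be the path obtained by increasing $\tau_k$ to $t_0=\tau_k+s$ within its interval, and put $\Delta=X'-X$. Let $B$ be the total size of the background points in $[\tau_k,t_0]$. Then $\mathbb EB\le h^2\cdot s/h=hs$.

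The paths agree before $\tau_k$. Write $y=X_{\tau_k-}$, and let $T$ be the affine map applied at the $k$th special point. Its linear part is multiplication by $1-r+O(h^2)$. We have
$$X_{t_0}=Ty+s\,b(z_k)+O(hs+B),\qquad X'_{t_0}=Ty+(1-r)s\,b(z_{k-1})+O(hs+B).$$
Hence
$$\mathbb E|\Delta_{t_0}-sv_k|=O(hs).\tag{11}$$

After $t_0$, the paths have the same jump times, the same sizes and the same special parent types. Let $M$ be the total size of the background points in $(t_0,h]$ at which their parent types differ, and let $\Delta^*=\sup_{[t_0,h]}|\Delta|$. Gronwall's lemma gives
$$\Delta^*\le e^{Lh}(|\Delta_{t_0}|+M).$$
Given the background times, each background mark is independent of the two states just before its jump. So (6) gives $\mathbb EM\le Kh^2\,\mathbb E\Delta^*$. For small $h$, these two bounds and (11) imply $\mathbb E\Delta^*=O(s)$ and $\mathbb EM=O(h^2s)$.

Applying (9) from time $t_0$ to both paths gives $\Delta_h=\Pi(t_0)\Delta_{t_0}+O(M+h\Delta^*)$. Therefore $\mathbb E|\Delta_h-sw_kv_k|=O(hs)$. Changing one coordinate at a time, we conclude that
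$$\mathbb E|R(\tau)-R(\tau')|=O(h)\sum_k|\tau_k-\tau'_k|.\tag{12}$$

**Step 5: conclusion.** Choose $d=K-1$ indices for which the $v_k$ form a basis, and condition on the other special times. Rescale the $d$ remaining intervals to $(0,1)$. Then $\Phi$ becomes an invertible affine map of the rescaled times, and its inverse has Lipschitz constant $O(1/h)$. Apply this inverse to $F$. By (10) and (12), the result is the identity plus a random field satisfying the bounds of Lemma 8 with constant $O(h)$.

Fix $h$ small enough for that lemma to apply, and average over the conditioning. The law of $X_h$ given $G$ is then within $1/4$ of the law of $\Phi(\tau)$, which does not depend on $x$. So the conditional laws for two starting points in $U$ are within $1/2$ of each other. The unconditional laws are within $1-\mathbb P(G)/2\le1-p$.

Finally let $n\to\infty$. The bound persists because total variation distance is lower semicontinuous under weak convergence. ∎

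## 5. Proofs of Theorem 1 and Corollary 4

A stationary law exists because $P_t$ is Feller and $S$ is compact. It suffices to find $T>0$ such that $P_T$ is a strict contraction on probability measures, either in total variation or in a bounded metric dominating $W_1$. Recall that the contraction constant in total variation is $\sup_{x,y}\|P_T(x,\cdot)-P_T(y,\cdot)\|$.

**Case 1: $m<\infty$ and $\Lambda(\{1\})=0$.** Choose $r\in(0,1)\cap\operatorname{supp}\Lambda$. An irreducible rate matrix has rank $K-1$, so the rows $b(e_i)$ of $Q$ span $V$. Since $\Gamma$ contains the vertices, Proposition 9 applies. Take $U,h,p$ for a point $z\in\Gamma\cap S^\circ$.

By Lemma 7, $P_1(x,U)>0$ for every $x$. This function is lower semicontinuous, so it is bounded below by some $q>0$. Two independent copies are both in $U$ at time 1 with probability at least $q^2$. Hence
$$\|P_{1+h}(x,\cdot)-P_{1+h}(y,\cdot)\|\le1-pq^2\qquad(x,y\in S).$$

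**Case 2: $m=\infty$ or $\Lambda(\{1\})>0$.** Assume only that $Q$ has exactly one closed communicating class, and let $j$ belong to it. By Lemma 6, $e_j\in\Sigma_x$ for every $x$. So $\mathbb E_xX_t(j)>0$ for some $t$. The function $e^{Lt}\mathbb E_xX_t(j)$ is continuous in $x$, and nondecreasing in $t$ by (1). Compactness gives $T,\zeta>0$ with $\mathbb E_xX_T(j)\ge\zeta$ for all $x$. Independent copies from any two points therefore satisfy
$$\mathbb EZ_T\ge\mathbb E[X_T(j)Y_T(j)]\ge\zeta^2.\tag{13}$$

If $\Lambda(\{1\})>0$, then (13) and (4) show that $P_{T+1}$ is a strict contraction in total variation.

If $\sum1/\gamma(k)<\infty$, then $\gamma(u)\ge4Lu$ for large $u$ and $\int^\infty du/\gamma(u)<\infty$. Hence $\bar u=\sup_ku_1(k)$ is finite. Letting $k\to\infty$ in (3) gives $\|P_1(x,\cdot)-P_1(y,\cdot)\|\le1-Z_0^{\bar u}$. By (13) and Jensen's inequality, $P_{T+1}$ contracts total variation by the factor $1-\zeta^{2\bar u}$.

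In general, if $m=\infty$, fix an integer $k$ with $\gamma(k)>2Lk$. Then $a=u_T(k)/k<1$. The function
$$\omega(x,y)=1-(1-|x-y|)^k$$
is a metric, being an increasing concave function of $|x-y|$, and $|x-y|\le\omega\le1$. Let $W_\omega$ be its Wasserstein distance. By (3),
$$W_\omega\big(P_T(x,\cdot),P_T(y,\cdot)\big)\le1-(1-\omega(x,y))^a.\tag{14}$$
By (13), the left side is also at most $1-\zeta^{2k}$. The function
$$s\mapsto s^{-1}\min\{1-(1-s)^a,\ 1-\zeta^{2k}\}$$
is continuous and less than 1 on $(0,1]$, and it tends to $a$ at $0$. So its supremum is less than 1. By Kantorovich duality, $P_T$ is a strict contraction for $W_\omega$. This proves Theorem 1. ∎

*Proof of Corollary 4.* The first statement follows from the duality and Theorem 1, since $H(\cdot,v)$ is Lipschitz.

If $\theta>0$, the limit $U_\infty$ exists by [H, Proposition 2.7]. Let $\theta=0$. Each transition of $\mathbf V$ forms convex combinations of coefficients, so the intervals $[\min\mathbf V_t,\max\mathbf V_t]$ are nested. Under (R), degree 1 is reached almost surely and is recurrent [H, Lemma 2.4]. At degree 1, the coefficient vector is multiplied by $\mathsf P$ at rate $\beta_1$.

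Choose $n$ with $\mathsf P^n$ strictly positive. Almost surely there are infinitely many disjoint runs of $n$ consecutive such transitions, and each run shrinks the interval by a fixed factor. So the intervals shrink to a point $U_\infty$. They contain $H(x,\mathbf V_t)$, and dominated convergence gives the formula. ∎

## 6. Proof of Theorem 2

Fix $i$. Write $y=1-x_i=|x-e_i|$, $Y_t=1-X_t(i)$ and $E=\{X_t\to e_i\}$. Put $s=\max_{j\ne i}g_j(e_i)$.

**Suppose $s<c$.** For $\alpha\in(0,1)$ and $\varepsilon>0$, let $f_\varepsilon=(y+\varepsilon)^\alpha$. By concavity, $\mathcal N_rf_\varepsilon\le0$. The drift term is $\alpha(y+\varepsilon)^{\alpha-1}\sum_{j\ne i}x_jg_j(x)$, which is bounded uniformly in $\varepsilon$. So $\mathcal Af_\varepsilon$ is uniformly bounded above, and it vanishes at $e_i$. For $y>0$, Fatou's lemma gives
$$\limsup_{\varepsilon\downarrow0}\mathcal Af_\varepsilon(x)\le y^\alpha\Big(\alpha\max_{j\ne i}g_j(x)-\int\psi(r,y)\,\Lambda(dr)\Big),$$
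where
$$\psi(r,y)=\frac{1-(1-y)(1-r)^\alpha-y(1-r+r/y)^\alpha}{r^2}\ge0,\qquad\psi(0,y)=\frac{\alpha(1-\alpha)(1-y)}{2y}.$$

As $y\to0$, we have $\psi(r,y)\to\psi_\alpha(r)=r^{-2}(1-(1-r)^\alpha)$, with $\psi_\alpha(0)=\infty$. By monotone convergence, $\alpha^{-1}\int\psi_\alpha\,d\Lambda\uparrow c$ as $\alpha\downarrow0$. Fix $\alpha$ with $\int\psi_\alpha\,d\Lambda>\alpha s$. Another application of Fatou's lemma gives $\delta,\eta>0$ such that
$$\limsup_{\varepsilon\downarrow0}\mathcal Af_\varepsilon(x)\le-\eta y^\alpha\qquad(0\le y\le\delta).$$

Let $\sigma=\inf\{t:Y_t>\delta\}$. Stop the martingale associated with $f_\varepsilon$ at $\sigma$ and let $\varepsilon\downarrow0$, using the uniform upper bound on $\mathcal Af_\varepsilon$. We find that
$$Y_{t\wedge\sigma}^\alpha+\eta\int_0^{t\wedge\sigma}Y_u^\alpha\,du$$
is a nonnegative supermartingale. Thus $\mathbb P(\sigma<\infty)\le(Y_0/\delta)^\alpha$. On $\{\sigma=\infty\}$, the process $Y^\alpha$ converges and is integrable in time, so its limit is zero. Hence $\mathbb P_x(E)\ge1/2$ on an open neighbourhood $O$ of $e_i$.

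By Lemma 6, the lower semicontinuous function $\sup_tP_t(x,O)$ is positive whenever $x_i>0$. So for every $\zeta\in(0,1)$,
$$q_\zeta=\inf\{\mathbb P_x(E):x_i\ge\zeta\}>0.$$
In particular $\mathbb P(E)>0$.

Let $E_\zeta=\{\limsup_tX_t(i)>\zeta\}$. The strong Markov property at $\inf\{t\ge n:X_t(i)>\zeta\}$ gives $\mathbb P(E\mid\mathcal F_n)\ge q_\zeta\,\mathbb P(E_\zeta\mid\mathcal F_n)$. Letting $n\to\infty$, Lévy's zero–one law shows that $E_\zeta\subset E$ almost surely. Thus $X_t(i)\to0$ almost surely outside $E$.

**Suppose $s\ge c$.** Then $c<\infty$, so $m<\infty$ and $\Lambda(\{1\})=0$. We use the pathwise construction of Section 2. Choose $r_0>0$ with $\nu([r_0,1])>0$.

Count the jumps of size at least $r_0$ whose parent type is not $i$. Just after each such jump $Y\ge r_0$, so on $E$ there are finitely many. The compensator of this counting process is $\nu([r_0,1])\int_0^tY_u\,du$. By Lévy's extension of the Borel–Cantelli lemma,
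$$\int_0^\infty Y_u\,du<\infty\quad\text{almost surely on }E.$$

Choose $j\ne i$ with $g_j(e_i)=s$. Since $g_j$ is Lipschitz, (8) gives
$$0\ge\log X_t(j)\ge\log X_0(j)+st-\xi_t-\operatorname{Lip}(g_j)\int_0^tY_u\,du.$$
So $st-\xi_t$ is bounded above almost surely on $E$. But this is a nondegenerate, integrable Lévy process with mean $s-c\ge0$ at time 1. It is almost surely unbounded above, by the law of large numbers if $s>c$ and by the Chung–Fuchs theorem if $s=c$. Hence $\mathbb P(E)=0$.

Finally, if every type satisfies the criterion, then all coordinates converge to 0 or 1, so $X_t$ converges to a vertex. ∎

## 7. Proof of Theorem 3

Type sets are closed by Lemma 6, applied to the support of a stationary law. Let $\pi\ne\pi'$ be ergodic. We use the standard fact that they are mutually singular.

**Part (b).** If $\pi$ and $\pi'$ share a type, then
$$\iint(1-|x-y|)\,\pi(dx)\pi'(dy)>0.\tag{15}$$
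If $\Lambda(\{1\})>0$, then (4) and (15) give $\|\pi-\pi'\|<1$, a contradiction.

Let $m=\infty$. Inequality (14) holds for any $T>0$ and needs no assumption on $Q$. Integrating it against an optimal coupling of $\pi$ and $\pi'$ for $W_\omega$, we obtain
$$\mathbb E\,\omega\le\mathbb E\big[1-(1-\omega)^a\big].$$
Since $1-(1-s)^a<s$ on $(0,1)$, this forces $\omega\in\{0,1\}$ almost surely. Singularity excludes $\omega=0$, so $W_\omega(\pi,\pi')=1$. But by (15) the product coupling has cost less than 1. Thus the type sets are disjoint.

For a drift (2), we have $b_j(x)=\sum_ix_iQ_{ij}$ whenever $x_j=0$. So the face spanned by a closed communicating class $C$ is invariant. By Theorem 1, or trivially if $|C|=1$, this face carries a unique stationary law $\pi_C$. It is ergodic and has type set $C$. The type set of any ergodic law is closed, so it contains some such class $C$. By disjointness, that law is $\pi_C$.

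**Part (a).** It remains to treat $m<\infty$ with $\Lambda(\{1\})=0$. Fix $r\in(0,1)\cap\operatorname{supp}\Lambda$. Suppose that $\pi$ and $\pi'$ have the same type set $A$. Then $|A|\ge2$. Let $S_A$ be the corresponding face, and let $\Gamma_A$ be the set $\Gamma$ built from the types in $A$.

By (7), the process never leaves $\{x_i>0\}$. So an ergodic law gives this set mass 0 or 1. Both laws are therefore carried by the relative interior of $S_A$. By Lemma 7(a), both supports contain $\Gamma_A$.

We claim that a polynomial $f$ vanishing on $\Gamma_A$ vanishes on $S_A$. Label $A=\{1,\dots,n\}$. The polynomial
$$(s_2,\dots,s_n)\mapsto f(T_{s_n,n}\cdots T_{s_2,2}e_1)$$
vanishes whenever each $s_i$ lies in the infinite set $\{1-(1-r)^k:k\ge0\}$. So it vanishes identically. The arguments of $f$ cover $S_A$ as the $s_i$ range over $[0,1]$, which proves the claim.

For $j\notin A$, we have $b_j\ge0$ on $S_A$ and $\int b_j\,d\pi=\int\mathcal Ax_j\,d\pi=0$. So $b_j$ vanishes on $\Gamma_A$, and hence on $S_A$. Thus $b$ restricts to an admissible drift on $S_A$. By uniqueness, the process started in $S_A$ is the process with type space $A$. We may therefore assume $A=[K]$.

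Next, $b(\Gamma)$ spans $V$. Indeed, let $\ell$ be a linear form on $\mathbb R^K$ with $\ell\circ b=0$ on $\Gamma$. By the claim, $\ell\circ b=0$ on $S$. Then
$$0=\int\mathcal A(\ell^2)\,d\pi=\Lambda([0,1])\int\sum_ix_i\,\ell(e_i-x)^2\,\pi(dx).$$
Since $\pi(S^\circ)=1$, all $\ell(e_i)$ are equal, so $\ell$ vanishes on $V$.

Apply Proposition 9 at a point of $\Gamma\cap S^\circ$. Both laws charge $U$, so
$$\|\pi-\pi'\|=\|\pi P_h-\pi'P_h\|\le1-p\,\pi(U)\pi'(U)<1.$$
This contradicts singularity.

**The bound is attained.** Take $\Lambda=\delta_{1/2}$ and $b_i(x)=sx_i(\sum_jx_j^2-x_i)$ with $s>K^2c$. Every face is invariant, and each vertex carries an ergodic law. Let $|A|=n\ge2$, and start in the relative interior of $S_A$. There, $f=-\sum_{i\in A}\log x_i\ge0$ satisfies
$$\mathcal Af\le\phi:=nc-s\Big(n\sum_jx_j^2-1\Big).$$
On the relative boundary of $S_A$ we have $\sum_jx_j^2\ge1/(n-1)$, so $\phi<0$ there.

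Dynkin's formula applies by (7), and gives $\int_0^t\mathbb E\phi(X_u)\,du\ge-f(X_0)$. Any limit point of the time-averaged laws is therefore stationary and gives $\phi$ a nonnegative mean. It must charge the relative interior of $S_A$, so it has an ergodic component with type set $A$. ∎

## References

[A] O. Angtuncio Hernández, *Multivariate Bernstein duality for tournament Wright–Fisher diffusions*, arXiv:2611.13731.

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BLMZ] M. Benaïm, S. Le Borgne, F. Malrieu, P.-A. Zitt, *Qualitative properties of certain piecewise deterministic Markov processes*, Ann. Inst. H. Poincaré Probab. Statist. 51 (2015).

[CHV25] F. Cordero, S. Hummel, G. Véchambre, *Λ-Wright–Fisher processes with general selection and opposing environmental effects: fixation and coexistence*, Ann. Appl. Probab. 35 (2025).

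[CHV26] F. Cordero, S. Hummel, G. Véchambre, *Bernstein duality revisited: frequency-dependent selection, coordinated mutation and opposing environments*, Bernoulli 32 (2026).

[CV] F. Cordero, G. Véchambre, *Distance to stationarity and open set recurrence for ergodic processes on the unit interval with a Bernstein or a Siegmund dual*, arXiv:2507.07587.

[EK86] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[EK98] S. N. Ethier, T. G. Kurtz, *Coupling and ergodic theorems for Fleming–Viot processes*, Ann. Probab. 26 (1998), 533–561.

[F] C. Foucart, *The impact of selection in the Λ-Wright–Fisher model*, Electron. Commun. Probab. 18 (2013).

[G] R. C. Griffiths, *The Λ-Fleming–Viot process and a connection with Wright–Fisher diffusion*, Adv. Appl. Probab. 46 (2014).

[GS] A. González Casanova, C. Smadi, *On Λ-Fleming–Viot processes with general frequency-dependent selection*, J. Appl. Probab. 57 (2020).

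[H] S. Hummel, *Multi-type Λ-Wright–Fisher processes with polynomial drift: Bernstein duality, long-term behaviour, and simulation of moments*, arXiv:2610.14831.

[HMS] M. Hairer, J. C. Mattingly, M. Scheutzow, *Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations*, Probab. Theory Related Fields 149 (2011).

[K] A. M. Kulik, *Exponential ergodicity of the solutions to SDE's with a jump noise*, Stochastic Process. Appl. 119 (2009).

[KN] S. M. Krone, C. Neuhauser, *Ancestral processes with selection*, Theor. Popul. Biol. 51 (1997).

[NS] I. Nourdin, T. Simon, *On the absolute continuity of Lévy processes with drift*, Ann. Probab. 34 (2006).

[S] J. Schweinsberg, *A necessary and sufficient condition for the Λ-coalescent to come down from infinity*, Electron. Commun. Probab. 5 (2000).
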